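\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\LARGE The moduli algebra of Euclidean gravity\\[4pt]
in three dimensions and its classical limit}

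\vspace{0.6cm}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The phase space of three-dimensional Euclidean gravity with zero cosmological
constant is a singular moduli space of flat $ISO(3)$-connections.
Combinatorial quantisation with the quantum double $D(SU(2))$ is known to
quantise the Fock--Rosly Poisson structure before the constraints are imposed.
We impose the constraints and determine, for every genus and all masses and
spins, whether the resulting moduli algebra deforms the full algebra of regular
functions on the moduli space. Whenever the moduli space is not trivially empty
or a point, it does so apart from three explicit families: three or four
particles on a sphere, or two on a torus, with resonant masses and suitable
spins. In these families some classical observables have no quantum counterpart.
\end{abstract}

\centerline{MSC 17B37, 53D20, 81S10, 83C45}

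\section{Introduction}

Our aim is to decide whether the combinatorial quantisation of
three-dimensional Euclidean gravity, without cosmological constant, quantises
the physical phase space. That space is a moduli space $M$ of flat
$ISO(3)$-connections on a surface. Schroers \cite{S}, following Bais and Muller
\cite{BM}, showed that the universal $R$-matrix of $D(SU(2))$ has the expansion
$R_\kappa=1\otimes1+i\kappa r+O(\kappa^2)$, where $r$ defines the Fock--Rosly
bracket \cite{FR}. He proposed that the associated moduli algebra $\cM$, built
along the lines of \cite{AGS,AS}, quantises the functions on $M$.

Between these two statements lies a Hamiltonian reduction. For a reductive gauge
group one lifts a classical invariant to the quantum theory and then averages
it. For the Euclidean group no averaging is available. Moreover the constraints
are singular wherever the rotational holonomy is reducible, which happens on
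every closed surface without particles.

The theory before reduction is well understood. Meusburger and Schroers
\cite{MS,MS2} quantised the Fock--Rosly algebra for all genera, together with
its quantum double and mapping class group symmetries. Meusburger and Noui
related this to loop quantum gravity \cite{MN1} and implemented the constraints,
by a regularisation, for the torus without particles \cite{MN2}. On the
mathematical side, Schwarz \cite{Schwarz} and Fu and Liu \cite{FL1} lift symbols
to differential operators on quotients of smooth varieties by sufficiently large
reductive actions. The work of Levasseur and Stafford \cite{LS} and of Fu and
Liu \cite{FL2} on the minimal nilpotent orbit of $\mathfrak{sl}_n$, $n\geq3$,
concerns the spinless case of one of the local models below. As far as we know,
the classical limit of the reduced algebra on a general surface has not been
determined.

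We determine it here, with singular points included and with exact polynomial
dependence on $\hbar$. Let the massive particles have masses $\mu_i$ and spins
$s_i(\hbar)$. Call a choice of signs a resonance if rotations by $\pm\mu_i$
about a common axis satisfy the surface relation, and put
$\sigma(\hbar)=\sum\pm s_i(\hbar)$. Leaving aside spheres with at most two
particles, we prove that $\cM/\hbar\cM$ is always a Poisson subalgebra of the
algebra of regular functions on $M$. It is a proper subalgebra exactly when there
is no massless spinning particle and there is a resonance with $\sigma(0)=0$ in
one of the following situations:
\begin{itemize}
\item three massive particles on a sphere;
\item four massive particles on a sphere, or two on a torus, with $\sigma$ not
identically zero.
\end{itemize}
In particular the proposal of \cite{S} holds without exception in genus at least
two, but is false in general.

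Sects.~2 and 3 are preparatory. They recall the phase space, define the moduli
algebra and collect standard facts about reduction. In sect.~4 we reduce the
problem to two series of linear models, and in sect.~5 we solve these and arrive
at the theorem. The main device is to replace reduction by the Euclidean group
with reduction by $SL(4,\CC)\times SL(2,\CC)$. It combines the transfer
principle of invariant theory \cite{Grosshans} with a codimension-two argument
of the kind used in \cite{Schwarz,FL1}. Sect.~6 contains consequences and open
questions.

\section{Gravitational phase space and its moduli algebra}

We work over $\CC$ with regular functions. Let $G=SL(2,\CC)$, identify its Lie
algebra $\fg$ with $(\CC^3,\times)$, and let $IG=\CC^3\rtimes G$ be the
complexified double cover of $ISO(3)$. Let $T\subset G$ be the diagonal torus,
let $\tau\in\mathrm{Lie}\,T$ have eigenvalues $0,\pm1$ on $\fg$, and put
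$h_\mu=\mathrm{diag}(e^{-i\mu/2},e^{i\mu/2})$.

Space is a closed oriented surface of genus $g$ with marked points. Each marked
point carries the complexification of a conjugacy class in
$\mathbb R^3\rtimes SU(2)$. There are $m$ \emph{massive} particles, with
rotational part conjugate to $h_{\mu_i}$, $0<\mu_i<2\pi$, and arbitrary spin.
The others have rotational part $\pm1$. We call them \emph{massless} and write
$\zeta$ for the product of their signs. Of these, $k$ have non-zero spin, and
their classes are quadrics $S^{(j)}\cdot S^{(j)}=\mathrm{const}\neq0$ in
$\CC^3$. The remaining classes are points. Throughout we assume
\begin{equation}\label{stable}
g\geq1\quad\text{or}\quad m+k\geq3,
\end{equation}
since otherwise the moduli space has at most one point.

In the product of $IG^{2g}$ with the conjugacy classes, consider the subscheme
on which the total holonomy is $1$. Its $IG$-invariant functions form the
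algebra $\cO(M)$ of classical observables. This algebra contains the Wilson
loops and carries the Fock--Rosly bracket.

To describe it, let $Y=G^{2g+m}$ have coordinates $A_j,B_j,u_i$, and put
\begin{equation}
L_i=u_ih_{\mu_i}u_i^{-1},\qquad
\Phi=\zeta\,[B_g,A_g^{-1}]\cdots[B_1,A_1^{-1}]\,L_m\cdots L_1 .
\end{equation}
Let $I\subset\cO(Y)$ be generated by the entries of $\Phi-1$. An element
$(\gamma,t_1,\dots,t_m)$ of $H=G\times T^m$ conjugates $A_j,B_j$ by $\gamma$ and
sends $u_i$ to $\gamma u_it_i^{-1}$. Let $Z$ be the product of the $k$ quadrics,
with moment map $S=\sum_jS^{(j)}$.

We use the following description from \cite[sect.~2, especially Theorems 2.4
and 2.5]{MS}. The product of $IG^{2g}$ with the conjugacy classes, with its
Fock--Rosly bracket, is the Hamiltonian reduction of $T^*Y\times Z$ by $T^m$ at
the level given by the spins. The isomorphism is algebraic, fixes the rotational
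parts and is affine in the translational parts. The total holonomy has
rotational part $\Phi$. On $\Phi=1$ its translational part is, up to sign, the
moment map of $G$, and conjugation by translations is generated by the
Hamiltonian vector fields of elements of $I$.

For the quantum theory we fix Newton's constant, so that the parameter $\kappa$
of \cite{S} is a multiple of $\hbar$, and we absorb constant factors into
$\hbar$ and the spins. Let $\cD_Y$ be the sheaf of $\CC[\hbar]$-algebras of
differential operators generated by functions and by $\hbar$ times vector
fields. Let $\cS$ be the tensor product of $k$ algebras with relations
\[
[\hat S^{(j)}_a,\hat S^{(j)}_b]=\hbar\,\epsilon_{abc}\hat S^{(j)}_c,\qquad
\hat S^{(j)}\cdot\hat S^{(j)}=c_j(\hbar),
\]
where $c_j$ is any polynomial with the classical value at $\hbar=0$. The spins
of the massive particles may likewise be any polynomials $s_i(\hbar)$, the
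classical spin being $s_i(0)$. The representation of $D(SU(2))$ with fixed
helicity $j$ corresponds to $s(\hbar)=\hbar j$.

Define $\nu:\fh\to\cS$ to be the total spin $\hat S$ on $\fg$, and $-s_i(\hbar)$
on the $i$th copy of $\tau$. In $\cL=\cD_Y\otimes\cS$ we have the quantum moment
map
\begin{equation}\label{moment}
\hat J(\xi)=\hbar\,\xi_Y+\nu(\xi),\qquad \xi\in\fh .
\end{equation}
The reduction of $\cL$ by $T^m$ is the polynomial form of the graph algebra of
\cite{MS,MN1} at the given masses and spins. The quantum double acts through its
iterated coproduct: a function $f$ on $G$ acts as $f\circ\Phi$, and $\fg$ acts
by $\hat J$. Requiring this action to be trivial leads to
\begin{equation}\label{defQ}
\cJ=\cL\,I+\cL\,\hat J(\fh),\qquad \cQ=\cL/\cJ,\qquad \cQ_0=\cQ/\hbar\cQ .
\end{equation}
For $f\in I$ the derivation $\delta_f=\hbar^{-1}[f,\,\cdot\,]$ preserves $\cJ$,
because $I$ is $H$-invariant. It acts on $\cQ$ and $\cQ_0$ and commutes with
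left multiplication by functions. Denoting the common kernel of the $\delta_f$
by a superscript $\delta$, we set
\begin{equation}\label{defM}
\cM=\Gamma(\cQ^\delta)^H,\qquad \cM_0=\Gamma(\cQ_0^\delta)^H .
\end{equation}
Then $\cM_0=\cO(M)$, and $\cM$ is the \emph{moduli algebra}. As in the classical
theory, we impose the constraints first and take invariants afterwards. If $a$
represents an element of $\cM$ then $\cJ a\subset\cJ$, so the product of $\cL$
descends to $\cM$.

By torsion we always mean the kernel of multiplication by $\hbar$. Suppose that
$\cQ$ is torsion-free. Then $\cM=\{a:\cJ a\subset\cJ\}/\cJ$ is Dirac's algebra
of observables, and $\cM\cap\hbar\cQ=\hbar\cM$. Hence
\begin{equation}\label{limit}
\cM/\hbar\cM\longrightarrow\cO(M)
\end{equation}
is injective, and it sends $\hbar^{-1}[a,b]$ to the Fock--Rosly bracket. We must
therefore prove that $\cQ$ is torsion-free and decide when \eqref{limit} is onto.

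\section{Constrained systems and their reduction}

A \emph{system} $(Y,H,I,\cS)$ consists of a smooth variety $Y$ with an action of
a linear algebraic group $H$, an invariant ideal $I\subset\cO_Y$, and a
\emph{coefficient algebra} $\cS$. The latter is a torsion-free
$\CC[\hbar]$-algebra such that $\cS/\hbar\cS$ is the coordinate ring of a smooth
irreducible affine variety. It comes with a rational $H$-action and an
equivariant linear map $\nu:\fh\to\cS$ satisfying
$[\nu(\xi),a]=\hbar\,\xi\cdot a$. We allow $\cD_Y$ to be twisted by an
equivariant line bundle. Formulae \eqref{moment}--\eqref{defM} make sense for
every system. We call a system \emph{good} if $\cQ$ is torsion-free and
$\cM\to\cM_0$ is onto.

We need three standard ways of simplifying a system.

\medskip
\noindent\textbf{(R1) Restriction.} \emph{Let $Y'\subset Y$ be a smooth
invariant closed subvariety, with normal bundle $N$ and ideal $I'\subset I$.
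Passing to $(Y',H,I/I',\cS)$, twisted by $\det N$, changes neither $\cQ^\delta$
and $\cQ_0^\delta$ nor the presence of torsion.}

This is Kashiwara's argument. In local coordinates with $Y'=\{z=0\}$, the
$\delta_{z_i}$ are locally nilpotent, and together with left multiplication by
$\hat p_j=\hbar\partial/\partial z_j$ they satisfy
$[\hat p_j,\delta_{z_i}]=\delta_{ij}$. Any module for these operators is the
tensor product of $\CC[\hat p]$ with the common kernel of the $\delta_{z_i}$, so
taking this kernel is exact. On $\cL/\cL I'$ the kernel consists of the
differential operators on $\det N$ with coefficients in $\cS$. Finally, $\cQ$ is
the quotient of $\cL/\cL I'$ by the images of right multiplication by $I$ and
$\hat J(\fh)$, and these maps commute with the $\hat p_j$ and $\delta_{z_i}$.

\medskip
\noindent\textbf{(R2) Induction.} \emph{If $Y=H\times_{H'}Y'$, restriction to
$Y'$ takes $\cQ$, with its operators $\delta_f$, to the sheaf $\cQ$ of
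$(Y',H',I|_{Y'},\cS)$.}

Indeed, comparing associated graded sheaves shows that
$\cO_{Y'}\otimes_{\cO_Y}\cD_Y=\cD_{Y'}\otimes_{U_\hbar(\fh')}U_\hbar(\fh)$,
where $U_\hbar$ is the Rees algebra of the enveloping algebra. Tensoring with
$\cS$ and taking $\fh$-coinvariants gives the $\fh'$-coinvariants of
$\cD_{Y'}\otimes\cS$. Since restriction is an equivalence from $H$-equivariant
to $H'$-equivariant sheaves, both systems have the same $\cM$ and $\cM_0$.

\medskip
\noindent\textbf{(R3) Quotients.} \emph{Let $I=0$, $\cS=\CC[\hbar]$ and $\nu=0$.
Let $\pi:Y\to B$ be a smooth invariant map to a smooth variety, such that $\fh$
spans its vertical tangent spaces and $(\pi_*\cO_Y)^H=\cO_B$. If the twist is
$\pi^*L$, then $\cQ$ is torsion-free, $\cM=\Gamma(B,\cD_B^L)$ and
$\cM_0=\cO(T^*B)$.}

Here $\cJ$ is generated by the vertical vector fields. Thus $\cQ=\pi^*\cD_B^L$,
and the claim follows because $\cD_B^L$ and $\cD_B^L/\hbar\cD_B^L$ are locally
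free over $\cO_B$.

\medskip
The absence of torsion will usually come from the following well-known fact.

\begin{lemma}\label{regular}
Let $F$ be a torsion-free $\CC[\hbar]$-module with operators $R_1,\dots,R_d$
such that $[R_i,R_j]=\hbar\sum_l c_{ij}^lR_l$ for constants $c_{ij}^l$. Suppose
that $F/\hbar F$ is the coordinate ring of a Cohen--Macaulay variety, on which
the $R_i$ act as functions whose zero set has codimension $d$ or is empty. Then
$F/\sum R_iF$ is torsion-free.
\end{lemma}

\begin{proof}
Let $\hbar a=\sum R_ia_i$. The first Koszul homology of $F/\hbar F$ vanishes, so
$a_i=\sum_jR_ja_{ij}+\hbar b_i$ with $a_{ij}$ antisymmetric. Substituting and
dividing by $\hbar$ gives $a=\frac12\sum c^l_{ij}R_la_{ij}+\sum R_ib_i$.
\end{proof}

Now let $Y$ be affine and $H$ reductive, and put
\begin{equation}
\cE=\mathrm{coker}\,(\cQ^\delta\to\cQ^\delta_0).
\end{equation}
This is an equivariant quasi-coherent sheaf, and $\Gamma(\cE)^H$ is the cokernel
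of $\cM\to\cM_0$. If the orbit of $y$ is closed, Luna's theorem \cite{Luna}
gives a smooth affine $H_y$-stable slice $U\ni y$ such that
$H\times_{H_y}U\to Y$ is \'etale. For an equivariant quasi-coherent sheaf $\cF$
write $\hat\cF_y=\hat\cO_{U,y}\otimes\cF|_U$.

\begin{lemma}\label{local}
We have $\cF=0$ if and only if $\hat\cF_y=0$ for all closed orbits $Hy$.
Likewise $\Gamma(\cF)^H=0$ if and only if $\hat\cF_y^{H_y}=0$ for all closed
orbits. If $Y$ is a representation and $\cF$ is also equivariant under
dilations, it suffices to test $y=0$.
\end{lemma}

\begin{proof}
The functor $\cF\mapsto\hat\cF_y$ is exact, and $\cF$ is the union of its
coherent equivariant subsheaves. So we may take $\cF$ coherent. The support of
$\cF$, or of an invariant section, is closed and invariant. If it is non-empty
it contains a closed orbit $Hy$, and by Krull's intersection theorem the sheaf
or section survives in $\cF/\mathfrak a^j\cF$ for some $j$, where $\mathfrak a$
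is the ideal of the orbit. Now
$\Gamma(\cF/\mathfrak a^j\cF)^H=(\cF|_U/\mathfrak m_y^j\cF|_U)^{H_y}$. These
spaces are quotients of $\Gamma(\cF)^H$, and their inverse limit is
$\hat\cF_y^{H_y}$. This proves both equivalences. In the last statement the
section can be taken homogeneous, so that the supports contain $0$.
\end{proof}

By (R2) and flat base change, $\hat\cE_y$ and the completed torsion sheaf depend
only on the formal neighbourhood of $y$ in $U$, with its $H_y$-action, its ideal
and the algebra $\cS$. Goodness can therefore be tested in formal coordinates.

\section{The local structure of the flatness constraint}

We return to the system of sect.~2. That the constraint is formally quadratic is
an instance of a theorem of Goldman and Millson \cite{GM}. Since we need a
precise equivariant form of it, with particles, we derive it directly.

We first recall that \emph{a vector $\xi\in\fg$ is orthogonal to the image of
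$d\Phi\,\Phi^{-1}$ if and only if it is fixed by all $A_j,B_j,L_i$.} For a
single factor $L_i$ the image is $(1-\Ad L_i)\fg$. For a commutator
$aba^{-1}b^{-1}$ it is
\[
(1-\Ad\, aba^{-1})\fg+(1-\Ad\, aba^{-1}b^{-1}a^{-1})\fg ,
\]
and the two group elements here generate the same group as $a$ and $b$. The
general case follows by removing factors from the left. The argument is equally
valid at points with values in $\CC[\varepsilon]/(\varepsilon^2)$.

The sheaf $\cQ$ is supported on $\Phi=1$. The closed orbits there are those with
completely reducible holonomy, and they are of three kinds.

\medskip
\noindent\textbf{Irreducible points.} Here $H_y$ is finite and $\Phi|_U$ is a
submersion at $y$. After (R2) and (R1) no constraint is left. Hence there is no
torsion and $\hat\cE_y=0$.

\medskip
\noindent\textbf{Central points.} Here $m=0$, $\zeta=1$, all $A_j,B_j$ equal
$\pm1$, and $H_y=G$. Nearby write $A_j=\pm e^{a_j}$ and $B_j=\pm e^{b_j}$. Then
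$\log\Phi$ is a Lie series beginning with $\sum[a_j,b_j]$. Its lowest error term
has the form $\sum([a_j,b_j']+[a_j',b_j])$ with Lie polynomials $a_j',b_j'$ of
degree at least two. The substitution $a_j\mapsto a_j-a_j'$,
$b_j\mapsto b_j-b_j'$ removes this term. Iterating gives equivariant formal
coordinates in which $\log\Phi=\sum a_j\times b_j$. With $\omega$ the standard
symplectic form on $\CC^{2g}$, we obtain the \emph{central model}
\begin{equation}\label{central}
V=\Mat_{2g\times3}\ni x,\qquad H=G,\qquad I=(x^t\omega x),\qquad \nu=\hat S .
\end{equation}

\medskip
\noindent\textbf{Abelian points.} Here the holonomies lie in $T$ and are not all
central. Thus $L_i=h_{\mu_i}^{\epsilon_i}$ for a \emph{resonance}, that is, a
choice of signs $\epsilon_i$ with
\begin{equation}\label{resonance}
\prod_{i=1}^m h_{\mu_i}^{\epsilon_i}=\zeta .
\qquad\text{We put}\quad \sigma=\sum_{i=1}^m\epsilon_is_i(\hbar),\qquad n=2g+m-2 .
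\end{equation}
For $m\geq1$ every resonance occurs at some abelian point. The stabiliser is $T$,
embedded by $t\mapsto(t,t^{\epsilon_1},\dots,t^{\epsilon_m})$, and on it
$\nu(\tau)=\hat S(\tau)-\sigma$. The slice has weight $0$ with multiplicity $2g$,
and weights $\pm1$ with multiplicity $n+1$ each.

Near $y$ the ideal $I$ is generated by the off-diagonal entries $\phi_\pm$ of
$\Phi$ and the difference $\phi_0$ of its diagonal entries. The $d\phi_\pm$ are
independent at $y$, so we may apply (R1) to $U'=\{\phi_\pm=0\}\subset U$. No
twist arises, since $\phi_+$ and $\phi_-$ have opposite weights. Choose formal
coordinates $z\in\CC^{2g}$ and $x,x'\in\CC^n$ on $U'$, of weights $0,1,-1$. The
function $\phi_0$ is invariant, and it vanishes on the fixed locus $x=x'=0$,
where all holonomies lie in $T$. Hence $\phi_0=\sum\gamma_{ij}x_ix'_j$ with
invariant power series $\gamma_{ij}$.

The matrix $\gamma(0)$ is invertible. Otherwise choose $\eta\neq0$ in its kernel
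and consider the $\CC[\varepsilon]/(\varepsilon^2)$-point $z=x=0$,
$x'=\varepsilon\eta$. At this point $d\phi_0$ vanishes on $U'$, so some
combination $d\phi_0+\lambda_+d\phi_++\lambda_-d\phi_-$ vanishes on $U$. It also
vanishes along the orbit, because $\Phi=1$. By the fact recalled above, some
$\xi_0+\varepsilon\xi_1$ with $\xi_0\neq0$ fixes all holonomies. Then $\xi_0$ is
a multiple of $\tau$, and $\xi_0\cdot\eta$ is tangent to the orbit. This is
impossible, since $\xi_0\cdot\eta$ is a non-zero multiple of $\eta$.

We may therefore replace $x'$ by $\gamma x'$. The coordinates $z$ now contribute
only a tensor factor $\cD(\CC^{2g})$, which does not affect goodness. What
remains is the \emph{abelian model}
\begin{equation}\label{abelian}
V=\CC^n\oplus\CC^n,\quad H=T,\quad I=(x\cdot x'),\quad
\hat J(\tau)=x\cdot\hat p-x'\cdot\hat p'+\hat S(\tau)-\sigma .
\end{equation}

Both models are invariant under dilations. Lemma~\ref{local}, applied to $Y$ and
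to the models, gives the following conclusion. \emph{The sheaf $\cQ$ of sect.~2
is torsion-free if this holds for every model which occurs. The map
$\cM\to\cO(M)$ is onto if and only if $\cM\to\cM_0$ is onto for every model
which occurs.}

\section{The moduli algebra as a deformation of the algebra of classical observables}

\subsection{Transfer to a reductive group}

Let $\cA$ be a coefficient algebra for a connected reductive group $\tilde H$,
with $\cA/\hbar\cA=\cO(P)$. For a subgroup $K$ let $P_K\subset P$ be the zero
scheme of the moment map of $K$. The empty set has infinite codimension.

\begin{lemma}\label{transfer}
Let $W$ be a representation of $\tilde H$ with finitely many orbits, and let $K$
be the stabiliser of a point of the open orbit. Suppose that
\begin{equation}\label{codims}
\codim P_K\geq\dim K,\qquad \codim P_{K'}\geq\dim K+2
\end{equation}
for the stabiliser $K'$ of every point outside the open orbit. Then the system
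$(\mathrm{point},K,0,\cA)$ is good.
\end{lemma}

\begin{proof}
There is no torsion by Lemma~\ref{regular}. Let $\Sigma\subset P\times T^*W$ be
the zero scheme of the moment map of $\tilde H$. Over a point $e'\in W$ with
stabiliser $K'$, the fibre of $\Sigma$ is an affine bundle over $P_{K'}$ of rank
$\codim\tilde He'$. So the part of $\Sigma$ over the orbit $\tilde He'$ has
dimension $\dim W+\dim P_{K'}$. Since $\dim W=\dim\tilde H-\dim K$, the bounds
\eqref{codims} show that $\Sigma$ is a complete intersection, and that the part
over the non-open orbits has codimension at least two.

By (R2), an element of $\cO(P_K)^K$ is an invariant function on the part of
$\Sigma$ over the open orbit. It extends to $\Sigma$, which is Cohen--Macaulay.
As $\tilde H$ is reductive, the extension lifts to an invariant of
$\cD(W)\otimes\cA$. Restricting this to the open orbit and applying (R2) again
gives the required quantum invariant.
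\end{proof}

In our applications $\cA=\cD(V)\otimes\cS$ for a vector space $V$. The group
$\tilde H$ acts linearly on $T^*V$, with Weyl-ordered quadratic Hamiltonians.
The Lie algebra of $K$ is spanned by $\fh$ and the quadrics $f$ generating $I$,
which act as the $\delta_f$. The conclusion of the lemma then says that
$(V,H,I,\cS)$ is good.

We shall repeatedly meet the cone $N_d$ of pairs of vectors which span a totally
isotropic subspace of the non-degenerate quadratic space $\CC^d$. It is the zero
set of the moment map of $SL(2)$ on $T^*\CC^d=\CC^d\otimes\CC^2$. Let $d\geq4$.
The independent pairs form a variety of dimension $2d-3$, which is a single
$SO(d)$-orbit if $d\geq5$. The dependent pairs have dimension $d$, too small to
be a component of a set defined by three equations. So $N_d$ has pure
codimension three, and it is irreducible for $d\geq5$.

\subsection{Three small systems}

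The second bound in \eqref{codims} fails for a few models, which we treat first.

\begin{lemma}\label{small}
For $(r,l)=(1,2),(1,3),(2,3)$ the following system is good:
\[
V=\Mat_{2r\times l},\qquad H=SO(l),\qquad I=(x^t\omega x),\qquad
\cS=\CC[\hbar],\qquad\nu=0 .
\]
\end{lemma}

\begin{proof}
Let $X$ be the zero scheme of $I$, and let $X^\circ$ be the open part where $x$
has rank $r$. It is smooth. Write $Q$ and $Q_0$ for the global sections of $\cQ$
and $\cQ_0$.

\emph{Step 1: $Q_0$ is Cohen--Macaulay, and the part of $\mathrm{Spec}\,Q_0$ over
$X\setminus X^\circ$ has codimension two.} The fibre over $x\in X$ is the
conormal space of the orbit of $x$. For $(1,2)$ the parts over rank $1$ and $0$
have dimensions $6$ and $4$. For $(2,3)$ the parts over rank $2,1,0$ have
dimensions $18,16,12$. In both cases $Q_0$ is a complete intersection.

For $(1,3)$ we have
\[
Q_0=\CC[a,b,p,q]/(a\times b,\ a\times p+b\times q).
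\]
This is the ring of first jets of $X$, which is known to be Cohen--Macaulay
(see \cite{Jonov}). Here is a short proof. Adding $t\,p\times q$ to the second
relation gives, for $t\neq0$, the ideal $(a\times b,\,(a-tq)\times(b+tp))$ of
$X\times X$. So the Hilbert series of $Q_0$ is coefficientwise at least
$(1+2u)^2/(1-u)^8$. Now cut by the eight linear equations
\[
a=(z_0,z_1,z_2),\quad b=(z_1,z_2,z_3),\quad p=(-z_3,z_0,0),\quad q=(0,-z_3,z_0).
\]
The first relation defines the twisted cubic $z_i=\lambda^{3-i}\rho^i$, on which
the second becomes $(\rho^6,-\lambda^5\rho-\lambda\rho^5,\lambda^6)$. The
quotient has Hilbert series $1+4u+4u^2$. Comparison with the lower bound shows
that $Q_0$ is free over a polynomial ring in eight variables. The part over
$x=0$ has dimension six.

\emph{Step 2: the system over $X^\circ$.} Write $x=cv$, where
$c\in\Mat_{2r\times r}$ is a frame of a Lagrangian subspace and
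$v\in\Mat_{r\times l}$ has rank $r$. Put $w=vv^t$. This defines a map
\[
\pi:X^\circ\longrightarrow
B=\bigl(\{\text{Lagrangian frames}\}\times\Sym^2\CC^r\bigr)/GL(r).
\]
It is smooth, and the orbits of $SO(l)$ have the same dimension as its fibres,
namely $1,2,3$ in the three cases. The matrices $v$ of lower rank have
codimension at least two. Since $r<l$, the $SO(l)$-invariants of $v$ are
generated by $w$. Thus $(\pi_*\cO)^{SO(l)}=\cO_B$.

The bundle $\det N$ is equivariantly trivial for $(1,2)$ and $(2,3)$. For
$(1,3)$, every equivariant line bundle on
$X^\circ=((\CC^2\setminus0)\times(\CC^3\setminus0))/\CC^*$ is given by a
character of $\CC^*$. In all cases, then, $\det N=\pi^*L$. By (R1) and (R3),
over $X^\circ$ there is no torsion and the map $\cM\to\cM_0$ is
\begin{equation}\label{symbol}
\Gamma(B,\cD_B^L)\longrightarrow\cO(T^*B).
\end{equation}

\emph{Step 3: extension to $X$.} Let $Q^\circ$ be the module of sections of
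$\cQ$ over $X^\circ$. Both $Q$ and $Q^\circ$ are non-negatively graded, with
$\hbar$ and the momenta in degree one. As $Q^\circ$ is torsion-free,
$Q^\circ/\hbar Q^\circ$ embeds in $\Gamma(X^\circ,\cQ_0)$, which equals $Q_0$ by
Step 1. So $Q\to Q^\circ$ is bijective modulo $\hbar$, and by induction on the
degree it is bijective. It remains to prove that \eqref{symbol} is onto.

\emph{Step 4: $r=1$.} Here $T^*B$ is the quotient by $\CC^*$ of the part
$c\neq0$ of the hypersurface $c\cdot p_c=2wp_w$ in $T^*\CC^3$. The complement of
this part has codimension two. Every function on $T^*B$ therefore comes from an
invariant polynomial on $T^*\CC^3$. Normal ordering turns it into a differential
operator on $L$.

\emph{Step 5: $r=2$.} Consider the auxiliary system
\[
V'=\Mat_{4\times2}\oplus\Sym^2\CC^2\ni(c,w),\qquad H'=GL(2),\qquad
I'=(\omega(c_1,c_2)),
\]
where $\gamma\in GL(2)$ acts by $(c\gamma^{-1},\gamma w\gamma^t)$ and $\nu$ is
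the character which cancels the twist in (R1). Over the locus where $c$ has rank
two, its map $\cM\to\cM_0$ is \eqref{symbol}.

The classical constraint scheme in $T^*V'=\CC^{22}$ is defined by five equations
and has dimension $17$ over that locus. If $c$ has rank one, the orbit of $(c,w)$
has dimension $2+\mathrm{rank}\,w$. The corresponding parts have dimensions
$15,15,14$ for $\mathrm{rank}\,w=2,1,0$. The part over $c=0$ has dimension at
most $14$. So every function on $T^*B$ extends to a classical invariant of the
auxiliary system, and it suffices to show that this system is good.

Take $\tilde H=SL(2)_a\times SL(2)_b\times\CC^*$. The first factor acts as
$SL(2)\subset GL(2)$. The second acts on $T^*\Mat_{4\times2}=\CC^8\otimes\CC^2$,
where $\CC^8$ has the quadratic form $\omega(c_1,c_2)$. The third acts by
$w\mapsto t^2w$. Let $W=\CC^2$ be the standard representation of $SL(2)_b$, with
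$t$ acting as the scalar $t^{\pm1}$. For the right sign, the stabiliser $K$ of a
suitable non-zero vector has dimension five and imposes the auxiliary
constraints. We have just checked the first bound in \eqref{codims}.

The only other stabiliser is $\tilde H$, and we need $\dim P_{\tilde H}\leq15$.
Identifying $\Sym^2\CC^2$ with $\CC^3$, the equations are
\[
(c,p_c)\in N_8,\qquad w\cdot p_w=0,\qquad w\times p_w=-J_a(c,p_c),
\]
where $J_a$ is the moment map of $SL(2)_a$. The moment map of
$SL(2)_a\times SL(2)_b$ on
$T^*\Mat_{4\times2}=\Hom(\CC^2\otimes\CC^2,\CC^4)$ is the pull-back of $\omega$,
so it is onto. Hence $J_a$ does not vanish identically on the irreducible
$13$-dimensional cone $N_8$. Where $J_a=0$, the pairs $(w,p_w)$ form the
three-dimensional cone $N_3$. Where $J_a\neq0$, the last equation defines a copy
of $SL(2)$. The function $w\cdot p_w$ is not identically zero on it, because
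$\CC^3$ has no isotropic plane. So
$\dim P_{\tilde H}\leq\max(12+3,\,13+2)=15$, and Lemma~\ref{transfer} applies.
\end{proof}

\subsection{The central model}

We show that \eqref{central} is good in all cases allowed by \eqref{stable}. For
$k=0$ and $g=1,2$ this is Lemma~\ref{small}.

\medskip
\noindent\emph{The cases $g\geq3$, and $g=2$ with $k\geq1$.} The quadratic space
$\Lambda^2\CC^4$ is the sum of the dual isotropic subspaces $\Lambda^2\CC^3$ and
$\CC^3\wedge e_4$. This identifies
\[
T^*V=\Hom(\Lambda^2\CC^4,\CC^{2g})\ni\varphi,\qquad x=\varphi|_{\Lambda^2\CC^3}.
\]
So $SL(4)$ acts on $T^*V$, with moment map $\varphi\mapsto\varphi^*\omega$. Let
$\tilde H=SL(4)\times G$, with $G$ acting on $\cS$ only, and let
$W=\Hom(\CC^3,\CC^4)$. The orbits in $W$ are classified by the kernel up to
rotation, so they are finite in number. The stabiliser $K$ of the standard
inclusion is $IG$, acting on $\CC^4$ by its usual affine matrices. Its
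translations have the Hamiltonians $x^t\omega x$, and its rotations act as in
\eqref{central}.

Where $x$ has rank at least two, the six constraints are independent. The
matrices of rank at most one have codimension $4g-2\geq6$. Hence $\codim P_K=6$.
We need $\codim P_{K'}\geq8$ for the stabiliser $K'$ of a non-injective
$e'\in W$.

We may assume that the image of $e'$ lies in $\langle e_1,e_2\rangle$. Then $K'$
contains the seven-dimensional group $K_0\subset SL(4)$ which fixes $e_1$ and
$e_2$. Put $\ell=e_1\wedge e_2$ and
$F=\langle e_1,e_2\rangle\otimes\langle e_3,e_4\rangle$. In
$\mathfrak{sl}_4=\mathfrak{so}_6$ we have
$\fk_0=(\ell\wedge F)\oplus\mathfrak{sl}_2$. The equations of $P_{K_0}$ thus say
that $\varphi(F)$ is $\omega$-orthogonal to $\varphi(\ell)$ and that
$\varphi|_F\in N_{4g}$. For $\varphi(\ell)\neq0$ the first condition consists of
four independent linear equations. The second then depends only on the image of
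$\varphi|_F$ in $\varphi(\ell)^\perp/\CC\varphi(\ell)$, where it defines
$N_{4g-4}$. The part with $\varphi(\ell)=0$ has codimension $2g+3$. So $P_{K_0}$
has pure codimension seven, and it is irreducible for $g\geq3$. We need one
further equation.

Suppose that $k\geq1$. The rotations preserving $\ker e'$ form a group of
positive dimension, and each can be compensated by an element of $SL(4)$. So
$\fk'$ has an element with non-zero component in $\fg$. For each $\varphi$ its
Hamiltonian is non-constant on $Z$, which gives the eighth condition.

Suppose that $k=0$ and $g\geq3$. The projection of $\fk'$ to $\mathfrak{sl}_4$
is then strictly larger than $\fk_0$. For $e'$ of rank two this holds because
$\dim\fk'\geq18-10$ and $\fk'\cap\fg=0$. For lower rank,
$\fk'\cap\mathfrak{sl}_4$ already has dimension at least $11$. Since $2g\geq6$,
the map $\varphi\mapsto\varphi^*\omega$ is onto. So $P_{K'}$ is a proper closed
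subset of the irreducible set $P_{K_0}$. In both cases Lemma~\ref{transfer}
applies.

\medskip
\noindent\emph{The case $g=1$, $k\geq1$.} The zero scheme $X$ of $I$ is the
four-dimensional Cohen--Macaulay variety of matrices $x=cv$, with $c\in\CC^2$
and $v\in\CC^3$. For $x\neq0$ the orbital angular momentum ranges over $v^\perp$.
The rotational constraints then amount to two linear equations for the momenta
and the equation $S\cdot v=0$ on $Z$. They therefore cut out a subscheme of
codimension three in $X\times\CC^6\times Z$, with no component over $x=0$.
Lemma~\ref{regular}, applied to $\cL/\cL I$, excludes torsion. The subscheme is
Cohen--Macaulay, so a function on it is determined by its restriction to
$x\neq0$.

By (R1), a classical invariant gives a $\CC^*\times G$-invariant function on the
part $c\neq0$, $v\neq0$ of
\[
\{v\times p_v+S=0,\ \ c\cdot p_c=v\cdot p_v\}\subset T^*\CC^5\times Z .
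\]
This part has codimension four. The part $v=0$ has codimension at least
$3+2+1$, since $S=0$ has codimension at least two in $Z$. The part $c=0$,
$v\neq0$ has codimension at least $2+3+1$: either $v\cdot v=0$, or
$v\cdot p_v=0$ is an independent equation. The function therefore extends, and
it lifts to an invariant of $\cD(\CC^5)\otimes\cS$.

This lift acts on homogeneous functions of any degree, and in particular on
sections of $\det N$. By (R1) it defines a $G$- and $\delta$-invariant section of
$\cL/\cL I$ over $x\neq0$. That section extends over $x=0$, because $\cL/\cL I$
is filtered with quotients that are free $\cO_X$-modules. Its image in $\cQ$ is
the required quantum invariant.

\medskip
\noindent\emph{The case $g=0$, $k\geq3$.} Here $I=0$, so $\cM\to\cM_0$ is onto
because $G$ is reductive. The map $S$ is a submersion unless all $S^{(j)}$ are
parallel, and that locus has dimension $2\leq2k-3$. So Lemma~\ref{regular}
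excludes torsion.

\subsection{The abelian model}

If $n=0$ then $I=0$ and only the reductive group $T$ remains. For $k\geq1$ its
classical constraint is a non-zero function on $Z$. For $k=0$,
\eqref{stable} forces $(g,m)=(1,0)$, and the constraint is zero. In both cases
the model is good.

Let $n\geq1$. The two classical constraints define a set of codimension two, so
there is no torsion. Take $\tilde H=SL(2)\times T$ and $W=\CC^2$. Here $SL(2)$
acts on $T^*V=V\otimes\CC^2$ by means of the quadratic form $x\cdot x'$, and $T$
acts trivially on $W$. By Lemma~\ref{transfer}, the model is good if the set
\begin{equation}\label{boundary}
x\cdot x'=p\cdot p'=x\cdot p+x'\cdot p'=0,\qquad
x\cdot p-x'\cdot p'+S(\tau)=\sigma(0)
\end{equation}
has codimension at least four. The first three equations define $N_{2n}$. The
bound holds in the following cases.
\begin{itemize}
\item For $n\geq2$ and $k\geq1$, because $S(\tau)$ is non-constant.
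\item For $n\geq2$, $k=0$ and $\sigma(0)\neq0$, because every component of
$N_{2n}$ contains the origin.
\item For $n\geq3$, $k=0$ and $\sigma(0)=0$, because $N_{2n}$ is irreducible and
contains the point $x=p=e_1$, $x'=-p'=e_2$.
\item For $n=1$, $k=0$ and $\sigma(0)\neq0$, because \eqref{boundary} is then
empty.
\end{itemize}
The case $n=2$, $k=0$, $\sigma=0$ is Lemma~\ref{small} with $(r,l)=(1,2)$. Three
cases are left.

\medskip
\noindent\emph{The case $n=1$, $k\geq1$ is good.} Put $\chi=S(\tau)-\sigma(0)$, a
non-zero element of the domain $\cO(Z)$. Then
\[
Q_0=\cO(Z)[x,x',p,p']/(xx',\ xp-x'p'+\chi),\qquad
\delta=-x'\partial_p-x\partial_{p'} .
\]
Since $\chi$ is not a zero divisor, $Q_0$ embeds in $Q_0/(x')\oplus Q_0/(x)$. On
the first summand $x$ is not a zero divisor, so a $\delta$-invariant $F$ is
independent of $p'$ there. On the second it is independent of $p$. Modulo
$(x,x')$ it is independent of both. Hence
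\[
F=F_0+F_1(x,p)\,x+F_2(x',p')\,x',
\]
with coefficients in $\cO(Z)$. Lift $F_0,F_1,F_2$ in the same variables, keeping
the factors $x$ and $x'$ on the right. The commutator of the result with $xx'$
lies in $\hbar\cL\,xx'$. Averaging over $T$ completes the lift.

\medskip
\noindent\emph{The case $n=1$, $k=0$, $\sigma(0)=0$ is not good.} Put $e=xx'$,
$f=\hat p\hat p'$ and $h=x\hat p+x'\hat p'+\hbar$. Modulo $\hat J(\tau)$ these
generate the $T$-invariant operators, with the relations
\[
[e,f]=-\hbar h,\quad [h,e]=2\hbar e,\quad [h,f]=-2\hbar f,\quad
4fe=(h+\hbar)^2-\sigma^2 .
\]
Therefore $\Gamma(\cQ)^T=\bigoplus_{j\geq0}f^jE$ with
$E=\CC[\hbar,h]/((h+\hbar)^2-\sigma^2)$, and
\[
\delta_e(f^jv)=-jf^{j-1}\bigl(h-(j-1)\hbar\bigr)v,\qquad v\in E .
\]
For $j\geq1$ this map is injective unless $\sigma^2=j^2\hbar^2$. So $\cM$ is a
finitely generated $\CC[\hbar]$-module. Classically, however, $h^2=0$, and the
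infinitely many independent elements $f^jh$ are all invariant.

\medskip
\noindent\emph{The case $n=2$, $k=0$, $\sigma(0)=0$, $\sigma\neq0$ is not good.}
Consider the $T$-invariant polynomial
\begin{equation}\label{cubic}
C=(x_2p_1'-x_1p_2')\,p_2^2+(x\cdot p+x'\cdot p')\,p_2p_1'
+(x_1'p_2-x_2'p_1)\,(p_1')^2 .
\end{equation}
Modulo $x\cdot x'$, the derivation $x'\cdot\partial_p+x\cdot\partial_{p'}$ sends
it to $(x_1p_2-x_2'p_1')(x\cdot p-x'\cdot p')$. Hence $C\in\cM_0$.

On the quadric $x\cdot x'=0$ use the chart
\[
x=\alpha\,(1,t),\qquad x'=\beta\,(t,-1),\qquad(\alpha,\beta)\neq(0,0),
\]
and put $z=\alpha\beta$ and $\theta=\hbar\beta\partial_\beta$. After (R1), the
remaining constraint reads $\hbar\alpha\partial_\alpha=\theta+\sigma$.
Classically $p_t=\alpha p_2+\beta p_1'$, and substitution in \eqref{cubic} gives
\begin{equation}\label{cubicchart}
zC=\theta\,p_t^2 .
\end{equation}
By (R2), on each of the open sets $\alpha\neq0$ and $\beta\neq0$ the reduced
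algebra is the Weyl algebra in $t$ and $z$. On the first $z\hat p_z=\theta$,
while on the second $z\hat p_z=\theta+\sigma$.

Suppose that $C$ has a lift, and let $\hat C$ be its component of degree $-1$ in
$z$. Then $z\hat C$ is a polynomial in $\theta$, with coefficients in the Weyl
algebra of $t$. In a Weyl algebra, $z$ times an operator of degree $-1$ is a
polynomial in $z\hat p_z$ without constant term. So $z\hat C$ vanishes both at
$\theta=0$ and at $\theta=-\sigma$. As $\sigma\neq0$, it is divisible by
$\theta(\theta+\sigma)$. Its classical limit is then divisible by $\theta^2$,
which contradicts \eqref{cubicchart}.

\subsection{The classical limit}

No model has torsion. The only models which are not good are abelian ones with
$k=0$, $\sigma(0)=0$, and either $n=1$, or $n=2$ and $\sigma\neq0$. A single
massive particle admits no resonance, so $n=1$ means $(g,m)=(0,3)$. For $m=0$ we
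have $\sigma=0$, so the second possibility means $(g,m)=(0,4)$ or $(1,2)$.

All identifications in sect.~4 preserve the filtration by degree in the momenta.
We may therefore also apply Lemma~\ref{local} to the image in $\cE$ of the
sections of degree at most three. This transfers the obstruction \eqref{cubic}
to a global observable of degree three. Together with the conclusion of sect.~4,
we have proved the following.

\begin{theorem}
Let the genus, masses and spins be arbitrary, subject to \eqref{stable}. Then
$\hbar$ is not a zero divisor in the moduli algebra $\cM$, and
\[
\cM/\hbar\cM\longrightarrow\cO(M)
\]
is an injective homomorphism of Poisson algebras. It fails to be an isomorphism
if and only if $k=0$ and there is a resonance \eqref{resonance} with
$\sigma(0)=0$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $(g,m)=(0,3)$;
\item[(b)] $(g,m)=(0,4)$ or $(1,2)$, and the polynomial $\sigma$ is not zero.
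\end{enumerate}
In case (b) there is an observable of degree three in the translational
holonomies which has no lift to $\cM$.
\end{theorem}

\section{Discussion and outlook}

Outside the listed families, every regular function on the gravitational phase
space is the classical limit of an exact Dirac observable, polynomial in
$\hbar$. No regularisation is needed, and no reducible connection has to be
removed. This covers all closed surfaces of positive genus without particles,
and every particle content in genus at least two. For $k=0$ the pure mapping
class group of the surface with a disc removed acts on $Y$, preserving $\Phi$
and commuting with $H$ \cite{MS2}. It therefore acts on $\cM$, and the map
\eqref{limit} is equivariant.

The two exceptions are of different natures. In case (a) the missing observables
$f^jh$ are nilpotent. In case (b) the observable \eqref{cubic} is non-zero on
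the smooth part of the phase space. This anomaly is absent when the spins do not
depend on $\hbar$. It is present in the limit taken in \cite{S}, where the
helicities are kept fixed. The simplest example is a torus with two particles of
equal mass and different helicities $j_1,j_2$, for which
$\sigma=\hbar(j_1-j_2)$.

The proof uses only that $h_{\mu_i}\neq\pm1$, and never that the masses are
real. Since $IG$ is also the complexification of
$\mathbb R^3\rtimes SL(2,\mathbb R)$, the theorem applies to Lorentzian gravity
with elliptic or hyperbolic holonomies around the punctures. Parabolic
holonomies are not covered.

Our results are algebraic. We have not constructed an inner product on physical
states, nor studied the self-adjointness of the observables. The extension to
gauge groups $\fg\rtimes G$ with $G$ of higher rank also remains open. The
localisation of sect.~3 is available there, but the embedding of the Euclidean
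group in $SL(4)$ and its action on $\Lambda^2\CC^4$ are special to three
dimensions.

\begin{thebibliography}{99}

\bibitem{S} B.~J.~Schroers, \emph{Combinatorial quantisation of Euclidean
gravity in three dimensions}, math.QA/0006228.

\bibitem{BM} F.~A.~Bais and N.~M.~Muller, \emph{Topological field theory and the
quantum double of $SU(2)$}, Nucl.\ Phys.\ \textbf{B530} (1998), 349--400.

\bibitem{FR} V.~V.~Fock and A.~A.~Rosly, \emph{Poisson structure on moduli of
flat connections on Riemann surfaces and $r$-matrix}, math.QA/9802054.

\bibitem{AGS} A.~Yu.~Alekseev, H.~Grosse and V.~Schomerus, \emph{Combinatorial
quantization of the Hamiltonian Chern--Simons theory I, II}, Commun.\ Math.\
Phys.\ \textbf{172} (1995), 317--358, and \textbf{174} (1995), 561--604.

\bibitem{AS} A.~Yu.~Alekseev and V.~Schomerus, \emph{Representation theory of
Chern--Simons observables}, Duke Math.\ J.\ \textbf{85} (1996), 447--510.

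\bibitem{MS} C.~Meusburger and B.~J.~Schroers, \emph{The quantisation of Poisson
structures arising in Chern--Simons theory with gauge group $G\ltimes\fg^*$},
hep-th/0310218.

\bibitem{MS2} C.~Meusburger and B.~J.~Schroers, \emph{Mapping class group
actions in Chern--Simons theory with gauge group $G\ltimes\fg^*$},
hep-th/0312049.

\bibitem{MN1} C.~Meusburger and K.~Noui, \emph{The Hilbert space of 3d gravity:
quantum group symmetries and observables}, arXiv:0809.2875.

\bibitem{MN2} C.~Meusburger and K.~Noui, \emph{Combinatorial quantisation of the
Euclidean torus universe}, arXiv:1007.4615.

\bibitem{Schwarz} G.~W.~Schwarz, \emph{Lifting differential operators from orbit
spaces}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{28} (1995), 253--305.

\bibitem{FL1} B.~Fu and J.~Liu, \emph{Hamiltonian reductions as affine closures
of cotangent bundles}, arXiv:2601.03068.

\bibitem{LS} T.~Levasseur and J.~T.~Stafford, \emph{Differential operators on
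some nilpotent orbits}, Represent.\ Theory \textbf{3} (1999), 457--473.

\bibitem{FL2} B.~Fu and J.~Liu, \emph{A connection between minimal nilpotent
orbits of types A and D via Hamiltonian reduction}, arXiv:2605.03421.

\bibitem{Grosshans} F.~D.~Grosshans, \emph{Algebraic homogeneous spaces and
invariant theory}, Lecture Notes in Math.\ \textbf{1673}, Springer, 1997.

\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, M\'em.\ Soc.\ Math.\ France
\textbf{33} (1973), 81--105.

\bibitem{GM} W.~M.~Goldman and J.~J.~Millson, \emph{The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds}, Publ.\
Math.\ IH\'ES \textbf{67} (1988), 43--96.

\bibitem{Jonov} B.~Jonov, \emph{Initial complex associated to a jet scheme of a
determinantal variety}, arXiv:1006.3883.

\end{thebibliography}

\end{document}
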